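# On the Effect of Smoothness on the Accuracy of Curvature Integrals Estimated from Binary Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrated mean curvature and the other intrinsic volumes are standard descriptors of shape, and are routinely computed from black-and-white images. The fastest convergence rate previously proved for them is, to our knowledge, linear in the grid spacing $h$, and the optimal rate has been open. We study the intrinsic volume $V_{d-k}$, $2\le k\le d-1$, of a set in $\mathbb R^d$ with $C^\beta$ boundary, $\beta>2$, assuming neither convexity nor nonvanishing curvature. On a randomly translated grid, the shortest interval certain to contain the target has worst-case expected length of exact order $h^\alpha$, where
$$\alpha=\min\Big\{k+1-\frac{2k}{\beta},\ \frac{(k+1)\beta}{\beta+k}\Big\}.$$
Any set in the smoothness class that reproduces the image gives an estimate of this accuracy, and a suitable set can be found by linear programming. The rate is minimax for point estimation when $\beta\le 2k/(k-1)$, and holds at every position of the grid when $\beta\le 4k/(2k-1)$. In three dimensions, the minimax error for the integrated mean curvature is thus of order $h^{5/3}$ for $C^3$ surfaces and $h^2$ for $C^4$ surfaces, and both classes admit error $O(h^{3/2})$ at every grid position.

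## 1 Introduction

Intrinsic volumes, also called Minkowski functionals, summarize shape in materials science, physics, and biology. Between the surface area and the Euler characteristic lie $d-2$ of them that are integrals of curvature over the boundary. In three dimensions the only one is the integrated mean curvature. In applications the object is seen through a binary image, which records the points of a grid of spacing $h$ that fall inside it. Curvature involves two derivatives of a boundary that the image locates, in general, only to within $h$. This paper asks how accurately its integrals can nevertheless be recovered.

The usual practice is to count local configurations of voxels and take a weighted sum. This is fast, but in general it does not converge to the right answer (Kampf, 2014; Svane, 2014). For the integrated mean curvature in dimension $d\ge3$, Svane (2015) showed that estimators based on $2\times\dots\times2$ configurations remain biased even when the object is regular and the grid is randomly translated.

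Convergent estimators are more recent. Edelsbrunner and Pausinger (2016) gave one for $V_1$, and Coeurjolly, Lachaud, and Levallois (2014) and Lachaud, Romon, and Thibert (2022) estimated curvatures and curvature measures of digital surfaces. The closest result to ours is that of Hug, Kiderlen, and Svane (2017), who estimate every intrinsic volume with error $O(h)$ under a two-sided rolling ball condition. We know of no faster rate for these functionals, and of no result identifying the best possible one.

The linear rate may look like a natural limit. Balls of radii $1$ and $1+h$ are at Hausdorff distance $h$ and their intrinsic volumes differ by order $h$, so no argument based on that distance alone can do better. We show that the image contains much more information. Every $\beta>2$ gives a superlinear rate, and the exponent tends to $k+1$ as smoothness increases. Higher-order curvature integrals are therefore, on very smooth objects, easier to estimate than lower-order ones.

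The reason lies in the form of the bias. The error of a reconstruction is its displacement from the true boundary, weighted by products of $k$ principal curvatures. An image can hide a large displacement where the boundary is flat and aligned with the grid, but there the weight is small. Where the weight is large, the boundary cuts across the grid planes and passes very close to grid points. The two exponents in $\alpha$ correspond to these two extremes. The main work is to show that no intermediate degeneracy of the curvature is worse.

Our results determine the optimal rate for guaranteed intervals for all $d$, $k$ and $\beta>2$. For point estimation they determine it when $\beta\le2k/(k-1)$, which in three dimensions means $\beta\le4$. Beyond that range we give upper and lower bounds that do not match, although both exponents tend to $k+1$.

The criterion of multigrid convergence comes from digital geometry (Klette and Rosenfeld, 2004), and measuring error over all objects compatible with the data is the standard device of optimal recovery (Micchelli and Rivlin, 1977). The use of Parseval's identity for randomly translated lattices goes back to Kendall (1948). Colzani, Gariboldi, and Gigante (2018) applied it to thin shells around convex bodies of positive curvature. Our stationary phase bound is in the spirit of Alazard, Burq, and Zuily (2017), but must be uniform in all ratios of the principal curvatures. The fixed-grid argument adapts the idea of Bambah and Chowla (1947) of finding lattice points near a rational tangent, and uses the flatness theorem as in Bárány and Larman (1998).

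Section 2 treats randomly translated grids. Section 3 treats fixed grids and computation, and Section 4 concludes. All proofs are in the supplement.

## 2 Estimation and Inference on a Random Grid

Fix $d\ge3$, $2\le k\le d-1$ and $\beta>2$, and let $m$ be the largest integer strictly below $\beta$. Write $\|F\|_\beta$ for the Hölder norm that bounds the derivatives of $F$ up to order $m$ and the $(\beta-m)$-Hölder seminorms of those of order $m$.

**Assumption 1 (Object).** *The set $A$ belongs to the class $\mathcal A=\mathcal A(\beta,L)$ of sets $\{F\le0\}\subset[-L,L]^d$, where $\|F\|_\beta\le L$ and $|F|+|\nabla F|\ge1$ on $\mathbb R^d$.*

Every compact domain with $C^\beta$ boundary satisfies this for some $L$. It may have several components, saddles, and flat parts.

**Assumption 2 (Grid).** *The grid is $\Lambda=h(\mathbb Z^d+U)$, with $U$ uniform on $[0,1)^d$. The data are $U$ and the set $A\cap\Lambda$ of black points.*

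The parameter of interest is
$$W(A)=\int_{\partial A}\sigma_{k-1}\,d\mathcal H^{d-1},$$
where $\sigma_j$ is the $j$th elementary symmetric function of the principal curvatures. It equals $V_{d-k}(A)$ times $k$ times the volume of the unit $k$-ball. The case $k=2$ is the integrated mean curvature.

Call $B\in\mathcal A$ a *fit* if $B\cap\Lambda=A\cap\Lambda$. The point estimator is $\hat W=W(B)$ for any fit $B$. The interval estimator $\hat I$ is the smallest closed interval containing $W(B)$ for all fits. Since $A$ is itself a fit, $\hat I$ always contains $W(A)$.

### 2.1 A Generic Bound on the Ambiguity of an Image

Both procedures are controlled by
$$\Delta(A,U)=\sup\{|W(B)-W(A)|: B\text{ is a fit}\},$$
because $|\hat W-W(A)|\le\Delta$ and the length of $\hat I$ is at most $2\Delta$. (These suprema are universally measurable in $U$.) Define
$$\alpha_0=k+1-\frac{2k}\beta,\qquad \alpha_k=\frac{(k+1)\beta}{\beta+k},\qquad\alpha=\min\{\alpha_0,\alpha_k\}.$$

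Throughout, $h$ is sufficiently small and the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $(d,k,\beta,L)$. Upper bounds hold for every $L$. Lower bounds require $L\ge L_0(d,k,\beta)$.

**Theorem 1.** *Under Assumptions 1 and 2,*
$$\sup_{A\in\mathcal A}\mathbb E\,\Delta(A,U)\asymp h^\alpha .$$

No logarithmic factor appears, even where $\alpha_0=\alpha_k$. The bound holds for all fits at once, so there is no bandwidth to select.

### 2.2 Optimal Rates and the Role of Smoothness

Call an interval computed from the data *guaranteed* if, for every $A\in\mathcal A$, it contains $W(A)$ with probability one.

**Corollary 1 (Intervals).** *For every $\beta>2$,*
$$\inf_{I\ \mathrm{guaranteed}}\ \sup_{A\in\mathcal A}\ \mathbb E[\mathrm{length}(I)]\asymp h^\alpha,$$
*and $\hat I$ attains this rate.*

**Corollary 2 (Point estimation).** *For every $\beta>2$, with the infimum over all estimators,*
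$$h^{\alpha_0}\lesssim\inf_T\sup_{A\in\mathcal A}\mathbb E|T-W(A)|\lesssim h^{\alpha},$$
*and $\hat W$ attains the upper bound. If $\beta\le2k/(k-1)$, then $\alpha=\alpha_0$ and $\hat W$ is minimax rate optimal.*

The exponent $\alpha_0$ comes from a flat face parallel to the grid. Such a face can hide ripples of height $h$ and width $h^{1/\beta}$. Their curvature is $h^{1-2/\beta}$, and they change $W$ by order $h\cdot h^{k(1-2/\beta)}$.

The exponent $\alpha_k$ comes from a cylinder with $k$ curved directions. A bump of width $r$ and height $r^\beta$ in those directions can miss the grid when $r^{\beta+k}\asymp h^{k+1}$, and such bumps change $W$ by order $r^\beta$. The first mechanism dominates up to $\beta=2k/(k-1)$ and the second dominates thereafter.

For the integrated mean curvature ($k=2$), the exponents are as follows.

| $\beta$ | $8/3$ | $3$ | $4$ | $6$ | $\to\infty$ |
|---|---|---|---|---|---|
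| Guaranteed interval | $3/2$ | $5/3$ | $2$ | $9/4$ | $3$ |
| Point estimate | $3/2$ | $5/3$ | $2$ | in $[9/4,\,7/3]$ | $3$ |

As $\beta\downarrow2$, the exponent $\alpha$ tends to $1$. This agrees with the rate that Hug, Kiderlen, and Svane (2017) obtain under their weaker rolling ball condition.

## 3 Estimation on a Fixed Grid

Multigrid convergence is often required at every position of the grid. This section drops the randomness of $U$ and then turns to computation.

### 3.1 Worst-Case Error

**Theorem 2.** *Let Assumption 1 hold.*

*(a) If $\beta\le4k/(2k-1)$, then $\sup_{A,U}\Delta(A,U)\lesssim h^{\alpha_0}$. Moreover, $\sup_{A,U}|T-W(A)|\gtrsim h^{\alpha_0}$ for every estimator $T$.*

*(b) If $\beta\ge4k/(2k-1)$, then $\sup_{A,U}\Delta(A,U)\lesssim h^{3/2}$.*

Superlinear convergence therefore does not depend on randomization. We do not claim that (b) is sharp for $\beta>4k/(2k-1)$.

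### 3.2 Practical Computation

Assumption 1 is not a convex constraint, because of the lower bound on $|F|+|\nabla F|$. The image itself can be used to linearize it.

**Proposition 1.** *A linear program with $O(h^{-d})$ variables and $O(h^{-2d})$ constraints, followed by Whitney extension, produces a set $B\in\mathcal A(\beta,L')$ with $B\cap\Lambda=A\cap\Lambda$. Here $L'\ge L$ depends only on $(d,\beta,L)$.*

Applying Theorems 1 and 2 with $L'$ in place of $L$ shows that $W(B)$ attains all the upper bounds stated for $\hat W$. The program has polynomial size but is large, and we have not tried to make it efficient.

## 4 Conclusion

A binary image determines the curvature integrals of a smooth object far more accurately than it determines the position of the boundary. We found the exact order of this accuracy for guaranteed intervals, in every dimension and at every smoothness level above two. We also showed that any smooth fit is a minimax point estimator over a range of smoothness that includes $C^3$ and $C^4$ surfaces in three dimensions. Two questions remain: the exact point estimation rate for $\beta>2k/(k-1)$, and the exact fixed-grid rate for $\beta>4k/(2k-1)$.

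## References

Alazard, T., Burq, N., and Zuily, C. (2017). A stationary phase type estimate. *Proc. Amer. Math. Soc.* 145.

Bambah, R. P., and Chowla, S. (1947). On numbers which can be expressed as a sum of two squares. *Proc. Nat. Inst. Sci. India* 13.

Bárány, I., and Larman, D. G. (1998). The convex hull of the integer points in a large ball. *Math. Ann.* 312.

Coeurjolly, D., Lachaud, J.-O., and Levallois, J. (2014). Multigrid convergent principal curvature estimators in digital geometry. *Comput. Vis. Image Underst.* 129.

Colzani, L., Gariboldi, B., and Gigante, G. (2018). Variance of lattice point counting in thin annuli. arXiv:1807.06889.

Edelsbrunner, H., and Pausinger, F. (2016). Approximation and convergence of the intrinsic volume. *Adv. Math.* 287.

Hug, D., Kiderlen, M., and Svane, A. M. (2017). Voronoi-based estimation of Minkowski tensors from finite point samples. *Discrete Comput. Geom.* 57.

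Kampf, J. (2014). A limitation of the estimation of intrinsic volumes via pixel configuration counts. *Mathematika* 60.

Kendall, D. G. (1948). On the number of lattice points inside a random oval. *Quart. J. Math.* 19.

Khinchin, A. (1948). A quantitative formulation of Kronecker's theory of approximation. *Izv. Akad. Nauk SSSR Ser. Mat.* 12.

Klette, R., and Rosenfeld, A. (2004). *Digital Geometry*. Morgan Kaufmann.

Lachaud, J.-O., Romon, P., and Thibert, B. (2022). Corrected curvature measures. *Discrete Comput. Geom.* 68.

Micchelli, C. A., and Rivlin, T. J. (1977). A survey of optimal recovery. In *Optimal Estimation in Approximation Theory*. Plenum.

Reilly, R. C. (1973). Variational properties of functions of the mean curvatures for hypersurfaces in space forms. *J. Differential Geom.* 8.

Stein, E. M. (1970). *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press.

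Svane, A. M. (2014). On multigrid convergence of local algorithms for intrinsic volumes. *J. Math. Imaging Vision* 49.

Svane, A. M. (2015). Local digital algorithms for estimating the integrated mean curvature of $r$-regular sets. *Discrete Comput. Geom.* 54.

---

# Supplement

Section S.1 collects notation. Section S.2 proves the results of the main text from seven lemmas, which are stated and proved in Section S.3.

## S.1 Notation

**Exponents.** Let $n=d-1$, $s=1-2/\beta$ and $\gamma=(\beta-2)/(\beta-1)$. For $0\le j\le k$, put
$$b_j=\beta+(k-j)(\beta-2),\qquad r_j=h^{(j+1)/(\beta+j)},\qquad\alpha_j=\frac{(j+1)b_j}{\beta+j}.$$
Then $h\le r_j\le r_0=h^{1/\beta}$ and $r_j^{b_j}=h^{\alpha_j}$. The values $\alpha_0=1+ks$ and $\alpha_k$ agree with the main text. As a function of $j$, $\alpha_j$ is an affine function minus a positive multiple of $1/(\beta+j)$. It is therefore concave, and $\alpha_j\ge\alpha$.

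For a length $r\le r_0$, write
$$t=r^\beta/h\le1,\qquad N=r/h.$$
Sums over $r$ are over powers of two. We write $e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to $\mathbb Z^n$.

**Minors.** For a matrix $H$, let $J_j(H)$ be the largest modulus of a $j\times j$ minor, with $J_0=1$. Let $\Pi_j(H)$ be the leading principal $j\times j$ minor. Expanding determinants gives
$$J_j(H+E)\lesssim\sum_{i\le j}J_i(H)\,|E|^{j-i}.\tag{1}$$
By *norm equivalence* we mean that polynomials of bounded degree have comparable suprema on any two fixed boxes, real or complex, and that these suprema are comparable to the largest coefficient.

**Empty cubes.** Lemma 1 covers $\partial A$ by a bounded number of graphs $y=f(x)$, with $x$ in a cube $D'\subset\mathbb R^n$. Fix one such chart. For a dyadic cube $Q\subset D'$ of side $r$, let $P_Q$ be the Taylor polynomial of $f$ of degree $m$ at its center. Fix a constant $a\ge1$ such that $|\nabla^i(f-P_Q)|\le ar^{\beta-i}$ on $Q$ for $i=0,1,2$.

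Call $Q$ *empty* if, for at least one choice of sign, no grid point $(x,y)$ satisfies $x\in Q$ and $0<\pm(y-f(x))<3ar^\beta$. In that case the slab
$$\{(x,y):x\in Q,\ |y-P_Q(x)\mp\tfrac32ar^\beta|<r^\beta/2\}\tag{2}$$
contains no grid point. Define
$$J_j(Q)=\sup_QJ_j(\nabla^2P_Q),\qquad S_j(r)=\sum_{Q\text{ empty, of side }r}r^nJ_j(Q),$$
$$J_j^r(x)=\sum_{i\le j}J_i(\nabla^2f(x))\,r^{(\beta-2)(j-i)}.$$
Then $S_j(r)\lesssim1$. By (1), $J_j(\nabla^2P_Q(x))\lesssim J^r_j(x)$ for $x\in Q$.

**First variation.** If a closed hypersurface $\partial A_\tau$ moves with outward normal velocity $V_\tau$, then (Reilly, 1973)
$$W(A_1)-W(A_0)=k\int_0^1\!\int_{\partial A_\tau}\sigma_k\,V_\tau\,d\mathcal H^n\,d\tau.\tag{3}$$
Both sides are continuous in the $C^2$ norm of the defining functions. The formula therefore extends by approximation from smooth families to those used below.

## S.2 Proofs of Main Results

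### S.2.1 Upper Bound in Theorem 1

By Lemma 3, it suffices to show in each chart, for $0\le j\le k$, that
$$\sum_{r\le r_0}r^{b_j}\,\mathbb ES_j(r)\lesssim h^\alpha.$$
Since $S_j\lesssim1$, the terms with $r\le r_j$ contribute $O(h^{\alpha_j})$. This settles $j=0$. Now let $j\ge1$ and $r_j<r\le r_0$.

Apply Lemma 5 with $M=n+2$. On the set $Q^*$ of that lemma, $J_j(Q)\lesssim J_j^r(x)$. Summing over $Q$ gives
$$\mathbb ES_j(r)\lesssim N^{-M}+\sum_{q\ge1}(1+qt)^{-M}\int_{D'}J_j^r(x)\,(1+N\|q\nabla f(x)\|)^{-M}dx.$$
Split according to the least $l\ge0$ for which $qt\le2^l$ and $N\|q\nabla f(x)\|\le2^l$. Then apply Lemma 6 with $\rho=2^l/N$. Its condition holds because $\rho/q\ge t/N=r^{\beta-1}$. We obtain
$$\mathbb ES_j(r)\lesssim N^{-M}+\sum_{l\ge0}2^{-lM}\sum_{q\le2^l/t}\Big\{\frac{2^l}N+\Big(\frac{2^l}{qN}\Big)^\gamma\Big\}^j\lesssim\frac1{tN^j}+N^{-\gamma j}\sum_{q\le1/t}q^{-\gamma j}.$$
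Let $X(r)$ and $Y(r)$ be the last two terms multiplied by $r^{b_j}$.

We use the following elementary fact. If $\Psi(r)$ is proportional to a fixed power of $r$, then its sum over $r_j<r\le r_0$ is $\lesssim\Psi(r_j)+\log(1/h)\Psi(r_0)$. The same bound holds with $r_j$ and $r_0$ exchanged.

At $r=r_j$ we have $tN^j=1$. At $r=r_0$ we have $t=1$ and $N^{-\gamma}=h^s$. Hence $X(r_j)=h^{\alpha_j}$ and $X(r_0)=h^{\alpha_0+j/\beta}$, so $\sum X(r)\lesssim h^\alpha$.

If $\gamma j<1$, then
$$Y(r)\lesssim r^{b_j}t^{-1}(t/N)^{\gamma j}=h\,r^{k(\beta-2)},$$
which sums to $O(h^{\alpha_0})$.

If $\gamma j\ge1$, then $Y(r)\lesssim r^{b_j}N^{-\gamma j}t^{-\gamma/2}$. This equals $h^{\alpha_0}$ at $r_0$. At $r_j$ it equals $h^{\alpha_j}N^{-\gamma j/2}$, with $N=h^{-(\beta-1)/(\beta+j)}$. The negative power of $N$ absorbs the logarithm, so $\sum Y(r)\lesssim h^\alpha$. ∎

### S.2.2 Lower Bound in Theorem 1, and Corollaries 1 and 2

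Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$. Fix a $C^\infty$ body $A_*$ whose boundary contains two patches. Near the first, $A_*=\{y\le0\}$. Near the second, $A_*=\{y\le\mathrm{const}-|x'|^2/2\}$. Write $A_*=\{F_*\le0\}$, where $F_*$ is smooth, constant outside a compact set, and satisfies $|F_*|+|\nabla F_*|\ge2$.

Let $u$ be supported over one patch, with $\|u\|_\beta$ small. Adding $u$ to the graph gives the set defined by $F_*(x,y-\chi(y)u(x))$, where $\chi$ is a fixed cutoff equal to one near the heights of the patch. This set lies in $\mathcal A$ when $L\ge L_0$. Along the path of graphs displaced by $\tau u$, we have $V_\tau\,d\mathcal H^n=u\,dx$.

Below, $\delta\le1/2$ is a small constant. The function $v\not\equiv0$ is smooth, radial and nonincreasing in the radius, has values in $[0,1]$, and is supported in the ball of radius $1/2$.

*The flat patch.* Take $\asymp r_0^{-n}$ disjoint cubes of side $r_0$ with centers $x_Q$, and let
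$$u(x)=\delta h\sum_Qv\big((x-x_Q)/r_0\big).$$
Then $\|u\|_\beta\lesssim\delta$. Call the resulting set $B_*$. It does not depend on $U$. It has the same image as $A_*$ unless a grid plane has height in $(0,\delta h]$, an event of probability $\delta$.

On the graph of $\tau u$,
$$\sigma_k=\tau^k\sigma_k(-\nabla^2u)+O(|\nabla u|^2|\nabla^2u|^k),$$
where $\sigma_k$ of a matrix refers to its eigenvalues. For radial $v$, with $\varrho=|x|$,
$$\sigma_k(\nabla^2v)=\frac1k\binom{n-1}{k-1}\varrho^{1-n}\big(\varrho^{n-k}(v')^k\big)'.$$
Integration by parts shows that $\int v\,\sigma_k(-\nabla^2v)\,dx$ is a positive multiple of $\int\varrho^{n-k}(-v')^{k+1}d\varrho>0$. Since $|\nabla u|\to0$, formula (3) gives
$$W(B_*)-W(A_*)\asymp h\,(h/r_0^2)^k=h^{\alpha_0}.\tag{4}$$

*The curved patch.* Let $r=r_k$, and let $f(x')$ be the graph function. Take $\asymp r^{-k}$ disjoint cubes $Q\subset\mathbb R^k$ of side $r$. Call $Q$ *free* if no grid point has $x'\in Q$ and $0<y-f(x')\le\delta r^\beta$.

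This condition involves only the projection of the grid to the $k+1$ coordinates $(x',y)$. The expected number of projected points in the region is $\delta r^{\beta+k}/h^{k+1}=\delta$. So each cube is free with probability at least $1/2$. Let
$$u(x)=\delta r^\beta\,v(x''/c)\sum_{Q\text{ free}}v\big((x'-x_Q)/r\big),$$
where $c$ is a small constant and the factor $v(x''/c)$ is omitted when $k=n$.

The resulting set $B_U$ is a fit, and $\|u\|_{C^2}\lesssim r^{\beta-2}\to0$. Hence $\sigma_k\gtrsim1$ along the whole path, and (3) gives
$$\mathbb E[W(B_U)-W(A_*)]\gtrsim\mathbb E\int u\,dx\gtrsim r^\beta=h^{\alpha_k}.\tag{5}$$

Together, (4) and (5) prove the lower bound in Theorem 1.

For fixed $h$, the set $B_U$ takes finitely many values. So a guaranteed interval computed from the image of $A_*$ almost surely contains both $W(A_*)$ and $W(B_U)$. It also contains $W(B_*)$ almost surely on the event that $B_*$ is a fit. This proves the lower bound in Corollary 1.

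The data under $A_*$ and $B_*$ coincide with probability at least $1/2$. The two risks of any estimator therefore sum to at least half of (4), which proves the lower bound in Corollary 2. The upper bounds in both corollaries follow from Theorem 1. Finally, $\alpha_0\le\alpha_k$ is equivalent to $(k-1)\beta\le2k$. ∎

### S.2.3 Proof of Theorem 2

The lower bound in (a) follows from (4). Part (b) follows from (a) at $\beta'=4k/(2k-1)$, where $\alpha_0=3/2$, because $\mathcal A(\beta,L)\subset\mathcal A(\beta',CL)$.

For the upper bound in (a), the hypothesis says that $ks\le1/2$. This implies
$$\beta\le8/3,\qquad s(k+2)\le1,\qquad\gamma k=\frac{2sk}{1+s}<1.$$
We again use Lemma 3. The terms with $j=0$ sum to $O(h^{\alpha_0})$, so let $j\ge1$.

For $h\le r\le r_0$, let $\rho$ be as in Lemma 7. There $\rho\ge1/N$, so $r^{\beta-1}=t/N\lesssim\rho/q$ whenever $q\lesssim1/t$. Lemmas 7 and 6 give
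$$S_j(r)\lesssim\sum_{q\lesssim1/t}\int_{D'}J_j^r\,\mathbf 1\{\|q\nabla f\|\lesssim\rho\}\,dx\lesssim\frac{\rho^j}t+\frac{(\rho t)^{\gamma j}}t.\tag{6}$$

Since $\rho t\le(hr^{\beta-2})^{1/2}$, the second term of (6), multiplied by $r^{b_j}$, is at most
$$h\,r^{(k-j)(\beta-2)}(hr^{\beta-2})^{\gamma j/2}.$$
This is a positive power of $r$ and equals $h^{\alpha_0}$ at $r=r_0$. Its sum is thus $O(h^{\alpha_0})$.

Define $\tilde r\ge h$ by $\tilde r^\beta=h^{2(j+1)/(j+2)}$. Since $\rho\le hr^{-\beta/2}$, the first term of (6) is at most $(\tilde r/r)^{\beta(1+j/2)}$. Also $b_j<\beta(1+j/2)$, because $(k-j)s<1/2$. Use $S_j\lesssim1$ for $r\le\tilde r$ and (6) for $r>\tilde r$. The remaining contribution is then $O(\tilde r^{\,b_j})$, and the exponent of $h$ in $\tilde r^{\,b_j}$ is
$$\frac{2(j+1)\{1+(k-j)s\}}{j+2}=\alpha_0+\frac{j\{1+s(k-2j-2)\}}{j+2}\ge\alpha_0.$$
The last step uses $k-2j-2\ge-(k+2)$. ∎

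### S.2.4 Proof of Proposition 1

Let $\Gamma=\Lambda\cap[-L-2,L+2]^d$. For $z\in\Gamma$, let $\epsilon_z=-1$ if $z$ is black and $\epsilon_z=1$ if it is white. Let $\delta_z$ be the distance from $z$ to the nearest grid point of the other color, truncated at $1$.

The variables are a number $\eta$ and polynomials $p_z$, $z\in\Gamma$, of degree at most $m$. Maximize $\eta$ subject to the following, for all $z,z'\in\Gamma$ and all multi-indices $|\iota|\le m$:
$$|\partial^\iota p_z(z)|\le C_1L,\qquad|\partial^\iota(p_z-p_{z'})(z)|\le C_1L|z-z'|^{\beta-|\iota|},$$
$$\epsilon_zp_z(z)\ge\tfrac12(\delta_z-C_2h)_+,\qquad p_z(z)\ge\eta\ \text{ if }z\text{ is white}.$$

If $|F(z)|<1/2$, following the gradient of $F$ shows that $\mathrm{dist}(z,\partial A)\le2|F(z)|$. Both colors occur within $O(h)$ of every boundary point, as shown in the proof of Lemma 1. So, for suitable constants $C_1$ and $C_2$, the Taylor polynomials of $F$ are feasible with some $\eta>0$.

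The first two constraints are the hypotheses of Whitney's extension theorem (Stein, 1970, Chapter VI). For a solution of the program, that theorem gives a function $G$ with $\|G\|_\beta\lesssim1$ and $G(z)=p_z(z)$ on $\Gamma$. The set $\{G\le0\}$ reproduces the colors on $\Gamma$.

Fix a small $\varepsilon>0$, and let $x\in[-L-2,L+2]^d$.

- If $\mathrm{dist}(x,\partial A)\ge\varepsilon$, the nearest point $z\in\Gamma$ has $\delta_z\ge\varepsilon-O(h)$. Hence $|G(x)|\ge\varepsilon/4$.
- Otherwise, let $p$ be the nearest boundary point, with outward normal $\nu$. Let $z_\pm$ be the grid points nearest to $p\pm\varepsilon\nu$. Then $\varepsilon/2\le G(z_+)-G(z_-)\le3\varepsilon|\nabla G(x)|+O(\varepsilon^2)$, so $|\nabla G(x)|\gtrsim1$.

Outside $[-L-1,L+1]^d$, the constraints force $G\ge1/4$ within the larger box. Join $G$ to the constant $1$ there with a fixed cutoff, and multiply by a large constant. The result satisfies Assumption 1 with some $L'\lesssim1$. ∎

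## S.3 Lemmas

**Lemma 1 (Charts).** *Each $A=\{F\le0\}\in\mathcal A$ has a bounded number of charts, not depending on $U$. A chart consists of a signed permutation of the coordinates, written $(x,y)$; concentric cubes $D\subset D'\subset\mathbb R^n$ of fixed distinct sizes; and a function $f$ on $D'$.*

*Let $B=\{G\le0\}$ be a fit, and put $F_\tau=(1-\tau)F+\tau G$ and $A_\tau=\{F_\tau\le0\}$ for $0\le\tau\le1$. In each chart, $A_\tau$ is locally the subgraph of a function $f_\tau$, with $f_0=f$, and:*

*(a) the graphs over the cubes $D$ cover $\partial A_\tau$;*

*(b) $\|f_\tau\|_\beta\lesssim1$ and $|f_\tau-f|\lesssim h$ on $D'$;*

*(c) no grid point lies strictly between the graphs of $f$ and $f_\tau$;*

*(d) the normal velocity satisfies $|V_\tau|\lesssim|f_1-f|$.*

*Proof.* At a boundary point we have $|\nabla F|\ge1$ and $|\nabla^2F|\lesssim1$. So $\partial A$ has interior and exterior tangent balls of radius $\gtrsim1$, and both colors occur within $O(h)$ of each of its points. The same holds for $B$. Hence each boundary lies within $O(h)$ of the other.

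A ball of radius $\sqrt d\,h$ that meets neither boundary contains a grid point, so $A$ and $B$ agree on it. Thus $F$ and $G$ have the same strict sign outside an $O(h)$ neighborhood of $\partial A$. In particular, all zeros of $F_\tau$ lie in that neighborhood.

Take $p\in\partial A$ and $p'\in\partial B$ with $|p-p'|\lesssim h$. In the ball of radius $\sqrt h$ about $p$, each of $A$ and $B$ agrees with its tangent half-space outside a strip of width $O(h)$. They also agree with each other outside such a strip. So their outward normals differ by $O(\sqrt h)$.

Choose the signed coordinate $y$ so that $\partial_yF(p)\ge d^{-1/2}$. Then $\partial_yF_\tau\gtrsim1$ on a ball of fixed radius about $p$. The implicit function theorem and a bounded covering of $\partial A$ give the charts, along with (a) and (b).

At each grid point, $F$ and $G$ are both nonpositive or both positive. The same is then true of $F_\tau$, which gives (c). Finally, $V_\tau=(F-G)/|\nabla F_\tau|$, and $f_\tau$ lies between $f$ and $f_1$. This gives (d). ∎

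**Lemma 2 (Polynomials).** *Let $p_1,\dots,p_l$ be polynomials of bounded number and degree on a unit cube $Q$. There is a point $v_0$ in the concentric cube of half the side such that $|p_i(z)|\ge c\sup_Q|p_i|$ for all $i$ and all complex $z$ with $|z-v_0|\le c$. The constant $c>0$ depends only on the number, the degree and the dimension.*

*Proof.* Discard the zero polynomials and normalize the others to have supremum one. The supremum of $|\prod p_i|$ over the smaller cube is a positive continuous function on a compact set of tuples, so it is bounded below. At a maximizer, each factor is bounded below, since each is at most one. The gradients are bounded on a complex neighborhood by norm equivalence. ∎

**Lemma 3 (Reduction to empty cubes).** *For every $U$,*
$$\Delta(A,U)\lesssim\sum_{\mathrm{charts}}\ \sum_{j=0}^k\ \sum_{r\le r_0}r^{b_j}S_j(r).$$

*Proof.* Fix a fit, a chart, and $x\in D$. Let $u=f_\tau-f$ and
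$$r_*=\max\{|u(x)|^{1/\beta},\ |\nabla^2u(x)|^{1/(\beta-2)}\}\lesssim1.$$
Suppose $r_*>0$, and let $p$ be the Taylor polynomial of $u$ at $x$. On the cube of side $\varepsilon r_*$ about $x$, norm equivalence gives $\sup|p|\gtrsim\varepsilon^2r_*^\beta$, while $|u-p|\lesssim\varepsilon^\beta r_*^\beta$.

Since $\beta>2$, we can fix $\varepsilon$ so small that Lemma 2 yields a subcube of side $\asymp r_*$ on which $u$ has constant sign and $|u|\gtrsim r_*^\beta$. Lemma 1(b) then gives $r_*\lesssim r_0$. By Lemma 1(c), any dyadic cube inside this subcube, with side a small enough multiple of $r_*$, is empty and has side at most $r_0$.

Let $r(x)$ be the largest $r\le r_0$ for which some empty cube $Q$ of side $r$ lies within $Cr$ of $x$. Set $r(x)=0$ if there is none. For a suitable constant $C$, we have shown that for all $\tau$,
$$|f_\tau-f|(x)\lesssim r(x)^\beta,\qquad|\nabla^2(f_\tau-f)(x)|\lesssim r(x)^{\beta-2}.$$

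The shape operator of a graph is a bounded matrix times its Hessian. By the Cauchy–Binet formula, $|\sigma_k|\lesssim J_k(\nabla^2f_\tau)$. With $r=r(x)>0$ and $Q$ as above, we have $|\nabla^2f_\tau(x)-\nabla^2P_Q(x)|\lesssim r^{\beta-2}$. Lemma 1(d), inequality (1) and norm equivalence now give
$$|\sigma_kV_\tau|\lesssim r^\beta\sum_{j\le k}J_j(Q)\,r^{(\beta-2)(k-j)}=\sum_{j\le k}r^{b_j}J_j(Q).$$
If $r(x)=0$, then $V_\tau=0$. Each $Q$ serves a set of points $x$ of volume $O(r^n)$. Integrating in (3) finishes the proof. ∎

**Lemma 4 (Stationary phase).** *Given $n,K,R,M$, there are $\varepsilon\in(0,R)$, $l$ and $C$ with the following property. Let $\varphi$ be holomorphic on $\Omega=\{z\in\mathbb C^n:|z|_\infty<R\}$ and real at real points, and suppose that*
$$\sup_\Omega J_i(\nabla^2\varphi)\le K\inf_\Omega|\Pi_i(\nabla^2\varphi)|,\qquad i=1,\dots,n.\tag{7}$$
*Then every smooth $w$ supported in $[-\varepsilon,\varepsilon]^n$ satisfies*
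$$\Big|\int w\,e(\varphi)\,dz\Big|^2\le C\|w\|_{C^l}^2\int_{(-R,R)^n}(1+|\nabla\varphi|)^{-M}dz.$$

Condition (7) allows both sides to vanish, and places no restriction on the ratios of the eigenvalues of the Hessian.

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Constants here depend only on $(n,K,R,M)$, and we take $\|w\|_{C^l}=1$. Subscripts on $\varphi$ denote partial derivatives.

Let $\mu=|\varphi_{11}(0)|$ and $g=|\nabla\varphi(0)|$. By (7), all second derivatives are $O(\mu)$ on $\Omega$, and $|\varphi_{11}|\asymp\mu$ there. By Cauchy's estimates, all higher derivatives are $O(\mu)$ on $\Omega/2$. The integral on the right is $\gtrsim(1+g+\mu)^{-M}$.

In each of the following three cases, repeated integration by parts bounds $|\int w\,e(\varphi)|$ by a multiple of $(1+g+\mu)^{-M}$, which suffices.

- If $\mu\le1$, absorb the nonlinear part of $\varphi$ into the amplitude.
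- If $\mu>1$ and $g\ge C_1\mu$ with $C_1$ large, then $|\nabla\varphi|\asymp g$ on the support of $w$.
- If $\mu>1$, $g<C_1\mu$ and $|\varphi_1(0)|\ge\eta\mu$, then $|\varphi_1|\asymp\mu$ on the support of $w$. Here $\eta$ is a small constant fixed below, and $\varepsilon$ is chosen small relative to $\eta$.

It remains to treat $\mu>1$ and $|\varphi_1(0)|<\eta\mu$. Write $z=(z_1,z')$. For $\eta$ small, the implicit function theorem applied to $\varphi_1/\mu$ gives a holomorphic function $\zeta(z')$ on a polydisc of radius $R'\asymp1$. It is real at real points, and satisfies $|\zeta|\le R/4$ and $\varphi_1(\zeta(z'),z')=0$.

Put $\tilde\varphi(z')=\varphi(\zeta(z'),z')$. Its Hessian is the Schur complement of $\varphi_{11}$ in $\nabla^2\varphi$. Each $i\times i$ minor of that complement is an $(i+1)\times(i+1)$ minor of $\nabla^2\varphi$ divided by $\varphi_{11}$, and leading principal minors correspond to one another. Hence $\tilde\varphi$ satisfies (7) with constant $K^2$.

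At real points, Taylor's formula gives $\varphi=\tilde\varphi\pm\mu\omega^2/2$, where
$$\omega=(z_1-\zeta)\Big|\frac2\mu\int_0^1(1-\theta)\,\varphi_{11}\big(\zeta+\theta(z_1-\zeta),z'\big)\,d\theta\Big|^{1/2}.$$
The function $\omega$ has bounded derivatives. Also $\partial_1\omega\asymp1$, because $\pm\mu\omega\,\partial_1\omega=\varphi_1$. Changing variables from $z_1$ to $\omega$ produces an amplitude $b(\omega,z')$ with bounded support and bounded derivatives up to order $l$.

Let $\hat b$ be the Fourier transform of $b$ in $\omega$. The Fourier transform of a Gaussian gives
$$\int w\,e(\varphi)\,dz_1=\mu^{-1/2}e(\tilde\varphi(z'))\,\tilde w(z'),\qquad\tilde w(z')=e(\pm\tfrac18)\int\hat b(\theta,z')\,e\Big(\mp\frac{\theta^2}{2\mu}\Big)d\theta.$$
The function $\tilde w$ is supported in $[-\varepsilon,\varepsilon]^{n-1}$, and $\|\tilde w\|_{C^{l-2}}\lesssim1$. Choose $\varepsilon$ and $l$ so that the induction hypothesis applies. Then
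$$\Big|\int w\,e(\varphi)\,dz\Big|^2\lesssim\mu^{-1}\int_{(-R',R')^{n-1}}(1+|\nabla\tilde\varphi|)^{-M}dz'.$$

Finally, $\nabla\varphi(z)=(0,\nabla\tilde\varphi(z'))+O(1)$ whenever $|z_1-\zeta(z')|\le R/(4\mu)$. This range of $z_1$ has length $\asymp1/\mu$, so the last display is bounded by the required integral. ∎

**Lemma 5 (Probability that a cube is empty).** *Let $Q$ have side $r\in[h,r_0]$, and fix $M>n$. There is a nonrandom set $Q^*\subset Q$ on which $J_j(\nabla^2P_Q)\gtrsim J_j(Q)$ for all $j$, and for which*
$$\mathbb P[Q\text{ is empty}]\lesssim N^{-M}+\sum_{q\ge1}(1+qt)^{-M}\,r^{-n}\int_{Q^*}(1+N\|q\nabla f(x)\|)^{-M}dx.$$

*Proof.* Let $x_Q$ be the center of $Q$, and put $p(v)=P_Q(x_Q+rv)$ for $v\in[-\frac12,\frac12]^n$. Consider the polynomials
$$(T,v)\mapsto\Pi_i\big(T^\top\nabla^2p(v)\,T\big),\qquad i=1,\dots,n,$$
where $T$ ranges over matrices whose entries are within $1/(2n)$ of those of the identity.

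By norm equivalence, the supremum of each is comparable to its supremum over all $T$ with entries in $[-1,1]$. That range includes an orthogonal matrix diagonalizing $\nabla^2p(v)$, with eigenvalues in decreasing order of modulus. So the supremum is $\gtrsim\sup_vJ_i(\nabla^2p)$.

Lemma 2 now provides $T$, $v_0$ and $R\asymp1$ such that
$$\big|\Pi_i\big(T^\top\nabla^2p(v_0+Tz)\,T\big)\big|\gtrsim\sup_vJ_i(\nabla^2p)$$
for all $i$ and all complex $|z|_\infty<R$. By the Cauchy–Binet formula and norm equivalence, every $i\times i$ minor of the same matrix is $\lesssim\sup_vJ_i(\nabla^2p)$. Hence any real multiple of $p(v_0+Tz)$, plus any real affine function, satisfies (7) with $K\lesssim1$.

Put $x(z)=x_Q+r(v_0+Tz)$, and let $Q^*$ be the image of $(-R,R)^n$, with $R$ small enough that $Q^*\subset Q$. The first claim follows from the last display.

Fix smooth nonnegative functions $w$ and $\psi$ of integral one, supported in $[-\varepsilon,\varepsilon]^n$ and $(-\frac12,\frac12)$ respectively. For either sign in (2), let $Z$ be the sum over the grid of
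$$\Phi(x(z),y)=w(z)\,\psi\big((y-P_Q(x(z))\mp\tfrac32ar^\beta)/r^\beta\big).$$
If the slab (2) contains no grid point, then $Z=0$.

The Fourier coefficients of $Z$ as a function of $U$ are $h^{-d}\hat\Phi(\xi/h,q/h)$, for $(\xi,q)\in\mathbb Z^n\times\mathbb Z$. Chebyshev's inequality and Parseval's identity give
$$\mathbb P[Z=0]\le\sum_{(\xi,q)\ne0}|\hat\psi(qt)|^2\,\Big|\int w(z)\,e\Big(-\frac{qP_Q(x(z))+\xi\cdot x(z)}h\Big)dz\Big|^2.$$
The gradient of the phase has modulus $\asymp N|q\nabla P_Q+\xi|$. By Lemma 4, the squared integral is
$$\lesssim r^{-n}\int_{Q^*}(1+N|q\nabla P_Q+\xi|)^{-M}dx.$$

The terms with $q=0$ sum to $O(N^{-M})$. For $q\ne0$, since $N\ge1$ and $M>n$, the sum of the integrand over $\xi$ is $\lesssim(1+N\|q\nabla P_Q\|)^{-M}$. Now $N|q|\,|\nabla(P_Q-f)|\lesssim|q|t$, so replacing $P_Q$ by $f$ costs a factor $O((1+|q|t)^M)$. This factor is absorbed by the bound $|\hat\psi(qt)|^2\lesssim(1+|q|t)^{-2M}$. ∎

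**Lemma 6 (Nearly rational slopes).** *Let $q\ge1$ be an integer, let $\rho>0$, and suppose that $r\le1$ and $r^{\beta-1}\lesssim\rho/q$. Then for $0\le j\le n$,*
$$\int_{D'}J_j^r(x)\,\mathbf 1\{\|q\nabla f(x)\|\le\rho\}\,dx\lesssim\{\rho+(\rho/q)^\gamma\}^j.$$

*Proof.* The integrand is bounded, so we may assume $\rho\le1$. Put $\theta=\rho/q$ and $\ell=\theta^{1/(\beta-1)}\ge\theta$. Note that $\ell^{\beta-2}=\theta/\ell=\theta^\gamma$, and that $r^{\beta-2}\lesssim\theta^\gamma$.

Divide $D'$ into $O(\ell^{-n})$ cubes of side $\asymp\ell$. On one such cube, let $P$ be the Taylor polynomial of $f$. Then $|\nabla(f-P)|\lesssim\theta$ and $|\nabla^2(f-P)|\lesssim\theta^\gamma$. By (1), the integrand is at most a constant times
$$\sum_{i\le j}\theta^{\gamma(j-i)}J_i(\nabla^2P)\,\mathbf 1\{\nabla P\in E^n\},\qquad E=q^{-1}\mathbb Z+[-C\theta,C\theta].$$

Each $i\times i$ minor of $\nabla^2P$ is the Jacobian of the map sending $i$ of the coordinates to $i$ of the components of $\nabla P$, with the other coordinates held fixed. By Bézout's theorem, each value of this map has at most $m^i$ preimages at which the Jacobian is nonzero.

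The image of the map lies in a cube of side $O(\ell)$. An interval of that length meets $E$ in measure $O(\theta(q\ell+1))$. The area formula therefore bounds the integral of $J_i(\nabla^2P)\,\mathbf 1\{\nabla P\in E^n\}$ over the cube by a constant times
$$\ell^{n-i}\{\theta(q\ell+1)\}^i=\ell^n(\rho+\theta^\gamma)^i.$$
Summing over $i$ and over the cubes gives the result. ∎

**Lemma 7 (Empty cubes on a fixed grid).** *Let $\beta\le8/3$, and let $Q$ be an empty cube of side $r\in[h,r_0]$. Put*
$$\lambda=\min\{1,h/r^2\},\qquad\rho=h(\lambda/r^\beta)^{1/2}.$$
*Then $\rho\ge1/N$. Moreover, for every $x$ in the concentric cube of half the side, there is an integer $1\le q\lesssim1/t$ with $\|q\nabla f(x)\|\lesssim\rho$.*

*Proof.* The first claim holds because $r^{\beta-2}\le\lambda$. Here $m=2$, so $P_Q$ has a constant Hessian $H$. In particular, $J_j(Q)\lesssim J_j^r(x)$ at every $x\in Q$, as used in (6).

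*Step 1: $|H|\lesssim\lambda$.* Since $|H|\lesssim1$, we may assume $r\ge C_1\sqrt h$ with $C_1$ large. Then
$$t\ge C_1^\beta h^{\beta/2-1}\ge C_1^\beta h^{1/3}.$$
Choose $\omega$, a coordinate vector or a sum of two distinct ones, with $|\omega^\top H\omega|\gtrsim|H|$. Put $\mu=h|\omega^\top H\omega|$. For $C_1$ large, $\mu/t^3$ is as small as we like.

Restrict the slab (2) to a row of grid columns in direction $\omega$ passing within $O(h)$ of the center of $Q$, and measure lengths in units of $h$. We obtain a quadratic $g$ with $|g''|=\mu$ such that no integer pair $(i,y)$ has $|i|\le N/4$ and $|y-g(i)|<t/2$.

Suppose that $\mu N^2\ge64$. By Dirichlet's theorem, there are coprime integers $p,q$ with $1\le q\le8/t$ and $|qg'(0)-p|\le t/8$. Put $\phi(i)=qg(i)-pi$ and $\ell=2(q\mu)^{-1/2}$. Then $\ell\le N/4$. Since $\mu/t^3$ is small, we also have $q\le\ell$, and on $[-\ell,\ell]$,
$$|\phi'|\le t/8+2\sqrt{q\mu}\le t/4.$$

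The range of $\phi$ on $[-\ell,\ell]$ has length at least $q\mu\ell^2/2=2$. So $\phi(i_0)$ is an integer for some real $i_0\in[-\ell,\ell]$. The integer solutions of $qy-pi=\phi(i_0)$ have $i$ in a progression of step $q$. One of them therefore has $|i|\le\ell$ and $|i-i_0|\le q$. For that solution,
$$|y-g(i)|=|\phi(i_0)-\phi(i)|/q\le t/4,$$
a contradiction. Hence $\mu N^2<64$, which gives $|H|\lesssim h/r^2$.

*Step 2.* Let $r'=c(r^\beta/\lambda)^{1/2}\le r/4$, with $c$ small. By Step 1, $P_Q$ stays within $r^\beta/4$ of its tangent plane at $x$ over the cube of half-side $r'$ about $x$. So the slab (2) contains a parallelepiped over that cube, parallel to the tangent plane and of half-height $r^\beta/4$.

The flatness theorem (Khinchin, 1948) states that a convex body in $\mathbb R^d$ with no integer point in its interior admits a nonzero integer linear form whose oscillation on the body is bounded in terms of $d$. It yields $(\xi,q)\ne0$ with
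$$|q|\,t+\rho^{-1}|\xi+q\nabla P_Q(x)|\lesssim1.$$
If $q=0$, then $\rho\gtrsim1$ and the claim holds with $q=1$. Otherwise we may take $q\ge1$. The claim then follows from
$$q\,|\nabla(f-P_Q)(x)|\lesssim r^{\beta-1}/t=1/N\le\rho.\qquad∎$$
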